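\documentclass[aps,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{eg}{Example}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title{Duality between quantum channels and super-channels is unique up to local symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Choi-type representation identifies quantum super-channels with semicausal bipartite channels. Sohail, Sahil, Sengupta and Sen determined the bases in which this representation detects complete CP-preservation. Their criterion, like later classifications of Choi-type isomorphisms, concerns a whole cone of maps and ignores trace preservation. We solve the trace-preserving problem, for arbitrary affine representations and for higher-order maps of every type. Any test that recognizes super-channels among normalized super-maps by the positivity of an affine matrix function needs matrices at least as large as the Choi matrix. At that size, it is congruent to the Choi matrix or to its transpose. Moreover, every affine bijection between two sets of deterministic higher-order maps is composed of a relabelling of systems, local unitaries and possibly a global transposition. This is a Wigner-type theorem for channels, super-channels, combs and process matrices. As an application, we list all bases that realize the duality between super-channels and semicausal channels.
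\end{abstract}
\maketitle

\section{Introduction}

A physical process acting on a quantum system is modelled by a quantum channel, that is, a completely positive (CP) and trace-preserving (TP) map. Such a map is usually studied through its Choi matrix, whose positivity is equivalent to complete positivity of the map~\cite{Choi,Jam}. The Choi matrix is built from a particular basis of operators, and the equivalence can fail in other bases. The admissible bases were characterized by Paulsen and Shultz~\cite{PS} and by Kye~\cite{Kye}. Han and Kye then treated pairs of bases~\cite{HK2}, and finally arbitrary linear isomorphisms from maps to matrices~\cite{HK3}.

Channels can themselves be transformed, by super-channels~\cite{CDP08,Gour}. Iterating this step gives the hierarchy of higher-order maps~\cite{BP}, which contains quantum combs~\cite{CDP09} and process matrices~\cite{OCB}. A super-channel must be completely CP-preserving, and it must send TP maps to TP maps. For the first requirement, Sohail, Sahil, Sengupta and Sen~\cite{SSSS} found exactly which bases give a valid Choi-type theorem. All of these classifications assume that a full cone of maps is represented correctly. Super-channels, however, span a proper subspace of the super-maps, and a representation that treats them correctly need not be positive outside that subspace. The known classifications therefore do not determine the possible dualities between super-channels and channels.

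In this paper we determine them. The results hold in all finite dimensions.
\begin{enumerate}
\item The Choi matrix is the smallest affine positivity test for super-channels, and the only one of its size up to congruence and transposition (Theorem~\ref{t1}). The test need not come from a basis, and nothing is assumed about unnormalized super-maps. The same holds for every higher-order type.
\item Every affine bijection between two sets of deterministic higher-order maps is local, up to a relabelling of systems and a global transposition (Theorem~\ref{t2}). Thus the convex set alone determines the dimensions of the systems and the signalling constraints between them.
\item The necessary condition of Ref.~\cite{SSSS} already follows from testing normalized super-maps. The bases that realize the full super-channel duality form a strictly smaller class, which we describe explicitly (Theorem~\ref{t3}).
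\end{enumerate}

The closest earlier results on symmetries are the following. Chiribella, Aurell and \.Zyczkowski~\cite{CAZ} classified the symmetries of the set of all trace-non-increasing operations, which spans the whole space of maps. Daly~\cite{Daly} studied CP maps on the span of the channels, and showed that a super-channel given by a unitary conjugation of Choi matrices is a product. Castro-Ruiz, Giacomini and Brukner~\cite{CGB} showed that CP, reversible transformations of process matrices that are continuously connected to the identity are local unitaries. We assume neither complete positivity, nor connectedness to the identity, nor any behaviour outside the set of deterministic maps. To our knowledge, Theorems~\ref{t1} and~\ref{t2} are new even for ordinary channels.

Section~\ref{s2} recalls the Choi-Jamio{\l}kowski-Kraus-Sudarshan (CJKS) isomorphism and what is known about its variants. Section~\ref{s3} introduces super-maps and higher-order maps and proves the three theorems. Section~\ref{s4} concludes.

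\section{The CJKS Isomorphism}\label{s2}

All Hilbert spaces are finite-dimensional and carry a fixed orthonormal basis. Transposition $t$ refers to this basis, or to the product basis on a tensor product. We write $B(H)$ for the operators on $H$ and $B_h(H)$ for the real space of hermitian operators. We also put $\Ad_K(X)=KXK^\dagger$ and $\|X\|^2=\tr X^\dagger X$. The CJKS matrix of a linear map $\Phi:B(H_1)\to B(H_2)$ is
\[
C_\Phi=\sum_{i,j}e_{ij}\otimes\Phi(e_{ij}),
\]
where the $e_{ij}$ are the matrix units of $B(H_1)$.

\begin{known}[\cite{Choi,Jam}]
The map $\Phi$ is CP if and only if $C_\Phi\ge0$. It is TP if and only if $\tr_2C_\Phi=\one$.
\end{known}

\subsection{Dependence on the choice of isomorphism}

Every other linear isomorphism from maps to $B(H_1\otimes H_2)$ has the form $\Phi\mapsto\Gamma(C_\Phi)$. If it takes the cone of CP maps onto the positive cone, the next theorem describes it. This is the starting point of the finer classification in Ref.~\cite{HK3}.

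\begin{known}[\cite{Schneider}]\label{kS}
A linear bijection of $B_h(H)$ that maps the positive cone onto itself is $\Ad_K$ or $\Ad_K\circ t$ for an invertible $K$.
\end{known}

The hypothesis fails as soon as we ask only about channels.

\begin{eg}
Let $d_j=\dim H_j\ge2$, and put
\[
\Gamma(X)=X+\Big(\tr_2X-\frac{\tr X}{d_1}\one\Big)\otimes\one .
\]
This linear bijection fixes the CJKS matrix of every channel. It is not positive, because $\Gamma(e_{11}\otimes e_{11})$ has a diagonal entry $-1/d_1$.
\end{eg}

The issue is therefore whether a positive extension from the span of the channels exists at all. We shall construct one with the help of the following classical result.

\begin{known}[\cite{JR,Kadison}]\label{kJ}
Let $\phi:B_h(H)\to B_h(H')$ be linear and unital, with $\phi(a^2)=\phi(a)^2$ for all $a$. Then there is a unitary identification $H'=(H\otimes E_+)\oplus(H\otimes E_-)$ under which $\phi(a)=(a\otimes\one)\oplus(a^t\otimes\one)$. One of the spaces $E_\pm$ may be zero.
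\end{known}

\section{Space of Super-maps}\label{s3}

Let $H_1,\dots,H_4$ have dimensions $d_1,\dots,d_4\ge2$. A super-map $\Theta$ is a linear map from $L(B(H_1),B(H_2))$ to $L(B(H_3),B(H_4))$. Its representing map $T_\Theta$ is defined by $T_\Theta(C_\Phi)=C_{\Theta(\Phi)}$. We call $\Theta$ \emph{completely CP-preserving} if $\id\otimes\Theta$ sends CP maps to CP maps for all ancillary systems. We call it a \emph{super-channel} if it also sends TP maps to TP maps.

\subsection{Choi-type representation of super-channels}

Let $\cF=\{\cF_\beta\}$ be a basis of $L(B(H_1),B(H_2))$, with CJKS matrices $F_\beta$. The Choi-type representation of $\Theta$ in this basis is $\Lambda^{\cF}_\Theta=\sum_\beta\cF_\beta\otimes\Theta(\cF_\beta)$. With the factors ordered as $1,2,3,4$, its CJKS matrix is
\[
X^{\cF}_\Theta=\sum_\beta F_\beta\otimes T_\Theta(F_\beta).
\]
The canonical basis is the one whose CJKS matrices are the matrix units $E_\alpha$ of $B(H_1\otimes H_2)$. For this basis we write simply $X_\Theta$.

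\begin{known}[\cite{CDP08,Gour}]\label{kG}
The super-map $\Theta$ is completely CP-preserving if and only if $X_\Theta\ge0$. It is a super-channel if and only if, in addition, there is $Y\in B(H_1\otimes H_3)$ with
\begin{equation}\label{norm}
\tr_4X_\Theta=Y\otimes\one_2,\qquad \tr_1Y=\one_3 .
\end{equation}
\end{known}

The positive solutions of Eq.~(\ref{norm}) are the CJKS matrices of the channels from $H_3\otimes H_2$ to $H_1\otimes H_4$ that cannot signal from $2$ to $1$. We refer to these as the \emph{semicausal channels}. Theorem~\ref{kG} is thus the duality between super-channels and channels. We say that $\Theta$ is \emph{normalized} if $X_\Theta$ is hermitian and satisfies Eq.~(\ref{norm}).

Write $F_\beta=\sum_\alpha V_{\alpha\beta}E_\alpha$, and let $N_\cF$ be the linear map on $B(H_1\otimes H_2)$ whose matrix in the basis $\{E_\alpha\}$ is $VV^t$. Then $\sum_\beta F_\beta\otimes F_\beta=\sum_\alpha N_\cF(E_\alpha)\otimes E_\alpha$, and hence
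\begin{equation}\label{XF}
X^{\cF}_\Theta=(N_\cF\otimes\id)(X_\Theta).
\end{equation}
In this notation, the main result of Ref.~\cite{SSSS} reads as follows.

\begin{known}[\cite{SSSS}]\label{kSS}
The equivalence ``$\Theta$ is completely CP-preserving if and only if $\Lambda^\cF_\Theta$ is CP'' holds for all super-maps, and all $H_3,H_4$, if and only if $N_\cF=\Ad_K$ for an invertible $K$.
\end{known}

This condition does not secure the duality between super-channels and semicausal channels.

\begin{eg}\label{egCZ}
Take four qubits and $F_\alpha=RE_\alpha R^\dagger$ with $R=\mathrm{diag}(1,1,1,i)$. This basis differs from the canonical one only by phases. Here $N_\cF$ is conjugation by $RR^t=\mathrm{diag}(1,1,1,-1)$, so the condition of Theorem~\ref{kSS} holds. The super-channel with $X_\Theta=\frac14(\one+\sigma_x\otimes\one\otimes\one\otimes\one)$ has $X^\cF_\Theta=\frac14(\one+\sigma_x\otimes\sigma_z\otimes\one\otimes\one)$, which violates Eq.~(\ref{norm}).
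\end{eg}

We therefore ask which representations, whether or not they arise from a basis, recognize super-channels, and which ones map them onto the semicausal channels. Both questions can be answered for maps of any order at once.

\subsection{Higher-order maps}

Let $\sW=\sI\sqcup\sO$ be a finite set of \emph{wires}, divided into inputs and outputs. Each wire $w$ carries a space $H_w$ of dimension at least $2$. Put
\[
H_\sO=\bigotimes_{w\in\sO}H_w,\qquad H_\sI=\bigotimes_{w\in\sI}H_w,\qquad H=H_\sO\otimes H_\sI,\qquad n=\dim H .
\]
For $J\subseteq\sW$, let $L_J$ be the real span of the product operators that are hermitian and traceless on each wire of $J$, and equal to $\one$ on the other wires. Then $B_h(H)=\bigoplus_JL_J$ is an orthogonal decomposition. We suppress identity factors when no confusion can arise.

\begin{dfn}
A \emph{pattern} is a family $\cJ$ of subsets of $\sW$ such that
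\begin{itemize}
\item[(P1)] $\emptyset\in\cJ$, and no nonempty subset of $\sI$ belongs to $\cJ$;
\item[(P2)] $J\in\cJ$ and $o\in\sO$ imply $J\cup\{o\}\in\cJ$;
\item[(P3)] $J\in\cJ$ and $i\in\sI$ imply $J\setminus\{i\}\in\cJ$.
\end{itemize}
With a pattern we associate the sets
\[
S=\bigoplus_{J\in\cJ}L_J,\qquad \bA=\{X\in S:\tr X=\dim H_\sI\},\qquad \bD=\{X\in\bA:X\ge0\}.
\]
\end{dfn}

A multiple of $\one$ lies in the interior of $\bD$ relative to $\bA$, so $\bA$ is the affine hull of $\bD$.

Higher-order types are generated from elementary systems by the tensor product and the dual, with $x\to y=\overline{x\otimes\bar y}$. Bisio and Perinotti~\cite{BP} showed that the deterministic maps of any type form a set $\bD$ as above, for a family $\cJ$ obtained by three rules (see also Ref.~\cite{Jencova}).
\begin{itemize}
\item An elementary system is one output wire $w$, with $\cJ=\{\emptyset,\{w\}\}$.
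\item A tensor product has the family $\{J\cup J':J\in\cJ,\ J'\in\cJ'\}$.
\item The dual exchanges inputs with outputs. Its family $\bar\cJ$ consists of $\emptyset$ and all $J\notin\cJ$.
\end{itemize}
The monotonicity of these families is due to Jen\v{c}ov\'a~\cite{Jencova}. We include a proof of the form we need.

\begin{proposition}
The family of every higher-order type is a pattern.
\end{proposition}
\begin{proof}
Elementary systems satisfy (P1)--(P3), and tensor products clearly inherit these properties. Let $\cJ$ be a pattern. By (P2), all subsets of $\sO$ lie in $\cJ$, which gives (P1) for $\bar\cJ$. Let $i\in\sI$ and $o\in\sO$. We have $\{i\}\notin\cJ$ by (P1), and $J\notin\cJ$ implies $J\cup\{i\}\notin\cJ$ by (P3). This gives (P2) for $\bar\cJ$. Finally, $J\notin\cJ$ implies $J\setminus\{o\}\notin\cJ$ by (P2), which gives (P3) for $\bar\cJ$.
\end{proof}

\begin{eg}\label{egcomb}
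For combs with $\ell$ teeth~\cite{CDP09}, there are $2\ell$ ordered wires, alternately inputs and outputs, starting with an input. A nonempty set belongs to $\cJ$ exactly when its last wire is an output. The case $\ell=1$ gives channels. The case $\ell=2$, with the wires in the order $3,1,2,4$, gives Eq.~(\ref{norm}). In that case $\bA$ corresponds to the normalized super-maps and $\bD$ to the super-channels.
\end{eg}

\begin{eg}\label{egpm}
For process matrices with $k\ge2$ laboratories~\cite{OCB}, the process has an output $a_j$ entering laboratory $j$ and an input $b_j$ leaving it. A nonempty set $J$ belongs to $\cJ$ exactly when $a_j\in J$ and $b_j\notin J$ for some $j$.
\end{eg}

Call an input \emph{idle} if it lies in no member of $\cJ$. Every element of $S$ is the identity on such a wire, so the wire can be deleted. If there are no outputs, $\bD$ is a single point. \emph{From now on, every pattern has at least one output and no idle inputs.} Then (P2) and (P3) give
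\begin{equation}\label{contain}
B_h(H_\sO)\otimes\one\subseteq S,\qquad \sO\cup\{i\}\in\cJ\quad\text{for all }i\in\sI .
\end{equation}

\subsection{Uniqueness of the Choi-type representation}

We prepare the first theorem with three propositions. The first will show that a positivity test of minimal size preserves all eigenvalues. The other two show that a linear map on $S$ that preserves eigenvalues is implemented by a unitary, up to transposition.

\begin{proposition}\label{pirr}
The polynomial $p(\lambda,X)=\det(\lambda\one-X)$, in $\lambda$ and the coordinates of $X\in S$, is irreducible over $\mathbb C$.
\end{proposition}
\begin{proof}
Since $p$ is monic in $\lambda$, its irreducible factors can be taken monic in $\lambda$. The group of product unitaries acts on $S$ by conjugation and fixes $p$, so it permutes these finitely many factors. The group is connected, so it fixes each of them. Let $f$ be one such factor.

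Restrict $X$ to the diagonal matrices in $S$. There $p=\prod_x(\lambda-X_{xx})$, where $x$ runs over the product basis. Hence the restriction of $f$ is divisible by some $\lambda-X_{xx}$. Products of permutation matrices preserve the diagonal part of $S$, fix $f$, and act transitively on the product basis. So the restriction of $f$ is divisible by every $\lambda-X_{xx}$.

These $n$ linear factors are distinct. Indeed, suppose that $x$ and $y$ differ at the wire $w$, and put $z=|x_w\rangle\langle x_w|-|y_w\rangle\langle y_w|$. If $w$ can be chosen to be an output, then $z\in S$ separates $x$ from $y$. Otherwise $w$ is an input and $x,y$ agree on all outputs. We then tensor $z$ with a traceless diagonal matrix on each output $o$, whose entry at $x_o$ is $1$. The result lies in $S$ by Eq.~(\ref{contain}) and separates $x$ from $y$. Therefore $f$ has degree $n$ in $\lambda$, and $f=p$.
\end{proof}

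Recovering a Jordan structure from traces of powers is a familiar device in the theory of linear preservers. We need a version for subspaces that are not closed under products. We repeatedly use the fact that hermitian matrices $R,R'$ with $\tr R^2=\tr R'^2=\tr RR'$ are equal.

\begin{proposition}\label{ptr}
Let $X\mapsto\hat X$ be a linear map from a subspace $\mathcal V\subseteq B_h(H)$ to hermitian matrices, with $\tr\hat X^k=\tr X^k$ for $k=2,3,4$. Suppose that $A,A^2,Y\in\mathcal V$. Then:
\begin{itemize}
\item[(i)] $\widehat{A^2}=\hat A^2$.
\item[(ii)] $\tr(\hat A\hat Y\hat A\hat Y)=\tr(AYAY)$ and $\|\hat A\hat Y\pm\hat Y\hat A\|=\|AY\pm YA\|$. In particular, if $A$ and $Y$ commute or anticommute, so do their images.
\item[(iii)] If $R=AY+YA$ lies in $\mathcal V$, then $\hat R=\hat A\hat Y+\hat Y\hat A$.
\end{itemize}
\end{proposition}
\begin{proof}
Comparing coefficients in $\tr(X+sY+s'Z)^k$ shows that the map preserves
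\begin{equation}\label{forms}
\tr XY,\qquad \tr[(XY+YX)Z],\qquad \tr X^3Y,\qquad 2\tr X^2Y^2+\tr XYXY
\end{equation}
for all $X,Y,Z\in\mathcal V$. The numbers $\tr(\widehat{A^2})^2$, $\tr\hat A^4$ and $\tr(\widehat{A^2}\hat A^2)$ therefore all equal $\tr A^4$, which proves (i).

Next, $\tr\hat A^2\hat Y^2=\tr(\widehat{A^2}\hat Y^2)=\tr A^2Y^2$. By the last expression in Eq.~(\ref{forms}), $\tr AYAY$ is preserved as well. Now (ii) follows from
\[
\|AY\pm YA\|^2=2\tr A^2Y^2\pm2\tr AYAY .
\]

For (iii), put $R'=\hat A\hat Y+\hat Y\hat A$. Then $\tr R'^2=\tr R^2$ by (ii), and $\tr\hat R^2=\tr\hat RR'=\tr R^2$ by Eq.~(\ref{forms}).
\end{proof}

\begin{proposition}\label{piso}
Let $\phi:S\to B_h(\mathbb C^n)$ be linear, and suppose that $\phi(X)$ and $X$ have the same characteristic polynomial for every $X\in S$. Then there is a unitary $U:H\to\mathbb C^n$ such that $\phi=\Ad_U$ or $\phi=\Ad_U\circ t$ on $S$.
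\end{proposition}
\begin{proof}
Write $\hat X=\phi(X)$. The map $\phi$ is unital, and Proposition~\ref{ptr} applies to it. By Eq.~(\ref{contain}), we may take for $A$ any element of $B_h(H_\sO)$.

Call a nonzero hermitian operator \emph{balanced} if it is traceless and its eigenvalues lie in $\{0,1,-1\}$. Balanced operators span the traceless hermitian operators. The tensor product of a balanced operator with a balanced operator or an identity is balanced. By (P1), every nonempty member of $\cJ$ contains an output. So $S$ is spanned by $\one$ and the elements
\[
G=Z\otimes B\in S,\qquad Z\in B_h(H_\sO)\text{ balanced},\quad B\in B_h(H_\sI).
\]
We call these elements \emph{elementary}.

\emph{Step 1: the outputs.} By Proposition~\ref{ptr}(i) and Theorem~\ref{kJ}, we may assume that $\mathbb C^n=(H_\sO\otimes E_+)\oplus(H_\sO\otimes E_-)$ and that $\hat a=(a\otimes\one)\oplus(a^t\otimes\one)$ for $a\in B_h(H_\sO)$. Put $\omega=\one\oplus(-\one)$.

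Let $G=Z\otimes B$ be elementary. In a suitable basis, $Z=(\sigma_z\otimes\one)\oplus0$. In the same basis, define $Z_1=(\sigma_x\otimes\one)\oplus0$ and $Z_2=(\sigma_y\otimes\one)\oplus0$, and put $P=Z^2$. Then $Z_1Z_2Z=iP$ and $Z_1^tZ_2^tZ^t=-iP^t$, so
\[
\hat Z_1\hat Z_2\hat Z=i\omega\hat P .
\]
By Proposition~\ref{ptr}(ii), $\hat G$ commutes with $\hat Z$ and anticommutes with $\hat Z_1$ and $\hat Z_2$. Hence it commutes with $\omega\hat P$. Also, $G$ both commutes and anticommutes with $\one-P$, so $\hat P\hat G=\hat G\hat P=\hat G$. It follows that
\[
\omega\hat G=\omega\hat P\hat G=\hat G\omega\hat P=\hat G\omega .
\]
Thus all of $\phi(S)$ is block diagonal, and its characteristic polynomial factorizes accordingly. By Proposition~\ref{pirr}, one of $E_\pm$ is zero. Composing $\phi$ with a transposition if necessary, we may assume that $E_-=0$. Since $\dim E_+=\dim H_\sI$, we can identify $\mathbb C^n$ with $H_\sO\otimes H_\sI$ so that $\hat a=a\otimes\one$.

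\emph{Step 2: reduction to a map on the inputs.} Let $G=Z\otimes B$ be elementary, and let $P_\pm$ be the spectral projections of $Z$ for the eigenvalues $\pm1$. By Proposition~\ref{ptr}(ii), $\hat G$ commutes with $a\otimes\one$ for every hermitian $a$ that commutes with $Z$. Together with $\hat P\hat G=\hat G$, this gives $\hat G=P_+\otimes B_++P_-\otimes B_-$. Anticommutation with $Z_1$ forces $B_-=-B_+$. Hence $\hat G=Z\otimes\tilde B$ for a hermitian $\tilde B$, which so far may depend on $Z$.

Let $G'=Z'\otimes B'$ be another elementary element, with image $Z'\otimes\tilde B'$. Choose a unit vector $u$ with $\langle u|Z|u\rangle\langle u|Z'|u\rangle\neq0$. This is possible because both factors are nonzero polynomials in the real coordinates of $u$. Put $A=|u\rangle\langle u|\otimes\one$. Polarizing Proposition~\ref{ptr}(ii) in $Y$ shows that $\tr(AGAG')$ is preserved. This means that
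\begin{equation}\label{gram}
\tr\tilde B\tilde B'=\tr BB' .
\end{equation}

Let $\mathcal M=\{M\subseteq\sI:M\cup\sO\in\cJ\}$ and $S_\sI=\bigoplus_{M\in\mathcal M}L_M\subseteq B_h(H_\sI)$. The family $\mathcal M$ is closed under taking subsets by (P3), and it contains all singletons by Eq.~(\ref{contain}). By (P2),
\[
L_\sO\otimes S_\sI\subseteq S\subseteq B_h(H_\sO)\otimes S_\sI .
\]
Fix a balanced $Z_0\in L_\sO$, and define a linear map $\psi$ on $S_\sI$ by $\phi(Z_0\otimes B)=Z_0\otimes\psi(B)$. Step~1 gives $\psi(\one)=\one$. For any elementary $Z\otimes B$, Eq.~(\ref{gram}) gives
\[
\tr\tilde B^2=\tr\psi(B)^2=\tr\tilde B\psi(B)=\tr B^2 ,
\]
so $\tilde B=\psi(B)$. We conclude that $\phi=\id\otimes\psi$ on $S$.

\emph{Step 3: the traces preserved by $\psi$.} Put $G=Z_0\otimes B$ with $B\in S_\sI$. The map $\phi$ preserves $\tr G^2$, $\tr[G^3(Z_0\otimes\one)]$ and $\tr G^4$, and $\tr Z_0^2=\tr Z_0^4>0$. Hence $\tr\psi(B)^k=\tr B^k$ for $k=2,3,4$, and Proposition~\ref{ptr} applies to $\psi$.

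Now pick an output $o$. Let $s_1,s_2,s_3$ be the Pauli matrices on a two-dimensional subspace of $H_o$, extended by zero. Let $Q$ be a tensor product of balanced operators, one on each of the other outputs, with $Q=1$ if there are none. For $B_1,B_2,B_3\in S_\sI$, the operator $G=\sum_js_j\otimes Q\otimes B_j$ lies in $S$. Since $\tr s_js_ks_l=2i\epsilon_{jkl}$, we find
\[
\tr[G^3(\one_o\otimes Q\otimes\one)]=6i\,\tr Q^4\;\tr(B_1[B_2,B_3]).
\]
The left side is preserved by $\phi$, by Eq.~(\ref{forms}). Therefore
\begin{equation}\label{orient}
\tr\big(\psi(B_1)[\psi(B_2),\psi(B_3)]\big)=\tr(B_1[B_2,B_3]).
\end{equation}

\emph{Step 4: the inputs.} Let $w\in\sI$. The space $B_h(H_w)$ lies in $S_\sI$ and is closed under squares. Take $B,C\in B_h(H_w)$, and put $D=i[B,C]$ and $D'=i[\psi(B),\psi(C)]$. Proposition~\ref{ptr}(ii) gives $\tr D'^2=\tr D^2=\tr\psi(D)^2$, and Eq.~(\ref{orient}) gives $\tr\psi(D)D'=\tr D^2$. Hence $\psi(D)=D'$. Anticommutators are preserved by Proposition~\ref{ptr}(iii). So $\psi$ extends to a unital $*$-homomorphism $B(H_w)\to B(H_\sI)$.

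The ranges of these homomorphisms commute for different $w$, by Proposition~\ref{ptr}(ii). Together they define a unital $*$-homomorphism of $B(H_\sI)$ into itself, which must be a unitary conjugation. After undoing this conjugation, $\psi$ is the identity on every $B_h(H_w)$.

Finally, we show by induction on $|M|$ that $\psi$ is the identity on $L_M$ for all $M\in\mathcal M$. For $|M|\ge2$ and $w\in M$, the space $L_M$ is spanned by the products $BB'=\frac12(BB'+B'B)$ with $B\in L_{\{w\}}$ and $B'\in L_{M\setminus\{w\}}$. Proposition~\ref{ptr}(iii) and the induction hypothesis give $\psi(BB')=BB'$. Thus $\phi$ is the identity on $S$, up to the unitaries and the possible transposition introduced above.
\end{proof}

We can now prove the first main result. Its proof uses the standard observation that the determinant of a linear matrix inequality vanishes on the boundary of the solution set~\cite{HV}.

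\begin{theorem}\label{t1}
Let $\cJ$ be a pattern, and let $\Gamma:\bA\to B(\mathbb C^m)$ be an affine map such that, for all $X\in\bA$,
\[
X\in\bD\iff\Gamma(X)\ge0 .
\]
Then $m\ge n$. If $m=n$, there is an invertible $K$ such that $\Gamma=\Ad_K$ or $\Gamma=\Ad_K\circ t$ on $\bA$. Conversely, each such map has the displayed property.
\end{theorem}
\begin{proof}
The converse is clear. For the direct statement, note that $\Gamma$ is hermitian on $\bD$ and hence on $\bA$. Extend it linearly to $S$. For traceless $Y\in S$ and $s\ge0$, the hypothesis says that
\begin{equation}\label{ray}
\one+sY\ge0\iff\Gamma(\one)+s\Gamma(Y)\ge0 .
\end{equation}
Applying this to $\pm Y$ with small $s$ shows that $\Gamma(\one)\ge0$ and that $\Gamma(Y)$ vanishes on the kernel of $\Gamma(\one)$. Also $\Gamma(\one)\ne0$, since $\bA\neq\bD$. Let $r\le m$ be the rank of $\Gamma(\one)$. On the support of $\Gamma(\one)$, define the unital map
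\[
\phi(X)=\Gamma(\one)^{-1/2}\,\Gamma(X)\,\Gamma(\one)^{-1/2}.
\]

For $Y\ne0$, the largest $s$ allowed on the left of Eq.~(\ref{ray}) is $-1/\lambda_{\min}(Y)$. Comparing with the right side gives $\lambda_{\min}(\phi(Y))=\lambda_{\min}(Y)$. Adding multiples of $\one$ extends this equality to all of $S$.

The monic polynomials $p(\lambda,X)$ and $q(\lambda,X)=\det(\lambda\one-\phi(X))$ thus have a common root $\lambda$ for every $X\in S$. Their resultant with respect to $\lambda$ is then the zero polynomial, so they have a common factor. By Proposition~\ref{pirr}, $p$ divides $q$. Hence $n\le r\le m$.

If $m=n$, then $\Gamma(\one)$ is invertible and $q=p$. Proposition~\ref{piso} provides a unitary $U$, and we take $K=\Gamma(\one)^{1/2}U$.
\end{proof}

In particular, any linear test for super-channels among normalized super-maps uses matrices of size at least $d_1d_2d_3d_4$. At that size it is $KX_\Theta K^\dagger$ or $KX_\Theta^tK^\dagger$. A pattern with no inputs gives back Theorem~\ref{kS}.

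Some hypothesis on the subspace is needed. On $\mathbb R\one\oplus L_{\{1\}}\oplus L_{\{2\}}$, which does not come from a pattern, transposition of the second factor preserves all eigenvalues. It has neither of the two forms in Theorem~\ref{t1}.

\subsection{Structure of affine isomorphisms}

We now determine when one set $\bD$ can be mapped affinely onto another. One redundancy has to be removed first, since a system can always be split artificially into two wires.

\begin{dfn}
Two distinct wires $v,w$ are \emph{twins} if, for every $M\subseteq\sW\setminus\{v,w\}$, the sets $M\cup\{v\}$, $M\cup\{w\}$ and $M\cup\{v,w\}$ either all belong to $\cJ$ or all lie outside it. A pattern is \emph{reduced} if it has no twins.
\end{dfn}

Taking $M=\emptyset$ shows that twins are both inputs or both outputs. Merging them into one wire with space $H_v\otimes H_w$ gives a pattern with the same set $\bD$. So every pattern can be reduced without changing $\bD$.

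The commutator argument in the next proposition extends the one used for process matrices in Ref.~\cite{CGB}.

\begin{proposition}\label{plie}
For a reduced pattern, the space $\mathfrak n=\{h\in B_h(H):i[h,S]\subseteq S\}$ equals $\mathbb R\one\oplus\bigoplus_wL_{\{w\}}$.
\end{proposition}
\begin{proof}
Product unitaries preserve $S$. Hence $\mathfrak n$ contains the stated space and is invariant under product unitaries. The $L_J$ are irreducible and pairwise inequivalent representations of that group, so $\mathfrak n$ is a sum of some of them. Suppose that $L_J\subseteq\mathfrak n$ with $|J|\ge2$.

Let $M$ meet $J$ in exactly one wire. Choose nonzero product operators $h\in L_J$ and $Y\in L_M$ whose factors on that wire do not commute. Then $i[h,Y]$ is a nonzero element of $L_{M\cup J}$. The map $i[h,\cdot\,]$ is antisymmetric for the trace inner product, so it preserves both $S$ and $S^\perp$. Therefore
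\begin{equation}\label{MJ}
M\in\cJ\iff M\cup J\in\cJ\qquad\text{whenever }|M\cap J|=1 .
\end{equation}

If $J$ contained an output $o$ and an input $i$, the choices $M=\{o\}$ and $M=\{i\}$ would give both $J\in\cJ$ and $J\notin\cJ$. So all wires of $J$ have the same direction.

Now let $M'$ be any set that meets $J$, and pick $w\in M'\cap J$. Then
\[
(M'\setminus J)\cup\{w\}\subseteq M'\subseteq M'\cup J .
\]
By Eq.~(\ref{MJ}), the two outer sets are both in $\cJ$ or both outside it. By (P2) or (P3), membership is monotone in the wires of $J$, so $M'$ behaves like $M'\cup J$. It follows that any two wires of $J$ are twins, a contradiction.
\end{proof}

\begin{theorem}\label{t2}
Let $\cJ$ and $\cJ'$ be reduced patterns. A map $\Xi:\bD\to\bD'$ is an affine bijection if and only if
\[
\Xi=\Ad_U\quad\text{or}\quad\Xi=\Ad_U\circ t,\qquad U=\bigotimes_{w\in\sW}U_w,
\]
where $\pi:\sW\to\sW'$ is a bijection with $\pi(\cJ)=\cJ'$ and each $U_w:H_w\to H'_{\pi(w)}$ is unitary.
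\end{theorem}
\begin{proof}
The outputs are exactly the wires with $\{w\}\in\cJ$, so such a $\pi$ preserves inputs and outputs. Transposition and product unitaries preserve each $L_J$. Hence the stated maps are affine bijections.

Conversely, let $\Xi$ be an affine bijection, and extend it to an affine bijection $\bA\to\bA'$. For $X\in\bA$, we have $X\in\bD$ if and only if $\Xi(X)\ge0$. Theorem~\ref{t1}, applied to $\Xi$ and to $\Xi^{-1}$, gives $n=n'$. After composing with $t$ if necessary, it also gives $\Xi=\Ad_K$.

An affine bijection of convex bodies maps centroid to centroid. The centroids of $\bD$ and $\bD'$ are fixed by all product unitaries, so they are multiples of $\one$. Hence $K=cU$ with $c>0$ and $U$ unitary, and $USU^\dagger=S'$.

It follows that $U\mathfrak nU^\dagger=\mathfrak n'$. By Proposition~\ref{plie}, $\Ad_U$ is an isomorphism between the Lie algebras $\bigoplus_w\mathfrak{su}(H_w)$ and $\bigoplus_{w'}\mathfrak{su}(H'_{w'})$. It maps simple ideals onto simple ideals, so $UL_{\{w\}}U^\dagger=L'_{\{\pi(w)\}}$ for a bijection $\pi$. Thus $\Ad_U$ restricts to $*$-isomorphisms $B(H_w)\to B(H'_{\pi(w)})$, each implemented by a unitary $U_w$. The algebras $B(H_w)$ generate $B(H)$, so $U=\bigotimes_wU_w$ up to a phase.

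Finally, $UL_JU^\dagger=L'_{\pi(J)}$ gives $\pi(\cJ)=\cJ'$. The total input dimensions therefore agree, and comparing traces gives $c=1$.
\end{proof}

\begin{corollary}\label{ccomb}
Two sets of combs are affinely isomorphic if and only if they have the same number of teeth and the same dimensions in the same order. Every affine bijection between them is a conjugation by one unitary on each wire, possibly composed with the global transposition. In particular:
\begin{itemize}
\item[(i)] The affine bijections of the set of channels from $H_1$ to $H_2$ onto itself are $\Phi\mapsto\Ad_{U_2}\circ\Phi\circ\Ad_{U_1}$ and $\Phi\mapsto\Ad_{U_2}\circ t\circ\Phi\circ t\circ\Ad_{U_1}$, with $U_1,U_2$ unitary.
\item[(ii)] The affine bijections from the super-channels onto the semicausal channels are $\Theta\mapsto UX_\Theta U^\dagger$ and $\Theta\mapsto UX^t_\Theta U^\dagger$, with $U=U_1\otimes U_2\otimes U_3\otimes U_4$ unitary.
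\item[(iii)] The super-channels are not affinely isomorphic to the set of all channels between any two systems.
\end{itemize}
\end{corollary}
\begin{proof}
No input of a comb is idle, because the last wire is an output. If two wires $v<w$ have the same direction, there is a wire $u$ of the opposite direction between them. Exactly one of $\{u,v\}$ and $\{u,w\}$ lies in $\cJ$, so the pattern is reduced.

For an input $i$ and an output $o$, we have $\{i,o\}\in\cJ$ exactly when $i<o$. These relations determine the position of every wire, so $\pi$ preserves the order. Theorem~\ref{t2} now gives the general statement, and (i) and (ii) are special cases. For (iii), a set of all channels is a point or has a reduced pattern with at most two wires, whereas the super-channels have four.
\end{proof}

\begin{corollary}\label{cpm}
Every affine bijection of the set of process matrices onto itself is composed of a permutation of laboratories with matching dimensions, one unitary on each wire, and possibly the global transposition.
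\end{corollary}
\begin{proof}
In Example~\ref{egpm}, we have $\{a_j,b_l\}\in\cJ$ exactly when $j\neq l$. Hence no input is idle and no two wires are twins. The same relation forces $\pi$ to send each pair $(a_j,b_j)$ to a pair $(a_l,b_l)$.
\end{proof}

So no such bijection turns a causally ordered process into one without a causal order. The proof is unchanged if a final laboratory without an outgoing wire is added, as in the quantum switch. Reference~\cite{CGB} describes a reversible, discontinuous transformation that produces the switch from an ordered process. By Theorem~\ref{t2}, such a transformation cannot map the whole set of process matrices of that scenario onto itself. For instance, consider swapping two laboratories conditionally on a qubit of the final one. For traceless $z$, this sends the allowed term $z_{b_1}\otimes\sigma_z$ to an operator whose partial trace over the qubit is the forbidden term $z_{b_1}-z_{b_2}$.

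\subsection{Bases that realize the duality}

We return to the representations $\Lambda^\cF_\Theta$. Let $\{q_\mu\}=\{\one,i\sigma_x,i\sigma_y,i\sigma_z\}/\sqrt2$. Call a basis of $B(\mathbb C^d)$ \emph{standard} if, for some unitary $R$, it is
\[
\{Re_{kl}R^\dagger\}\qquad\text{or, for even }d,\qquad\{R(e_{kl}\otimes q_\mu)R^\dagger\}.
\]
In the second case the $e_{kl}$ are the matrix units of $B(\mathbb C^{d/2})$.

\begin{theorem}\label{t3}
Fix $H_1,\dots,H_4$, of dimensions at least $2$, and a basis $\cF$ of $L(B(H_1),B(H_2))$.

\noindent (a) The following are equivalent.
\begin{itemize}
\item[(a1)] A normalized super-map $\Theta$ is a super-channel if and only if $\Lambda^\cF_\Theta$ is CP.
\item[(a2)] An arbitrary super-map $\Theta$ is completely CP-preserving if and only if $\Lambda^\cF_\Theta$ is CP.
\item[(a3)] $N_\cF=\Ad_K$ with $K$ invertible and $K^t=\pm K$.
\end{itemize}
(b) The following are equivalent.
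\begin{itemize}
\item[(b1)] A super-map $\Theta$ is a super-channel if and only if $X^\cF_\Theta$ is the CJKS matrix of a semicausal channel.
\item[(b2)] $N_\cF=\Ad_{U_1\otimes U_2}$, where $U_j$ is a unitary on $H_j$ with $U_j^t=\pm U_j$. The two signs are independent.
\item[(b3)] $F_\beta=\sum_{\mu,\nu}O_{\beta,\mu\nu}\,g_\mu\otimes g'_\nu$, where $O$ is a complex orthogonal matrix and $\{g_\mu\}$, $\{g'_\nu\}$ are standard bases of $B(H_1)$, $B(H_2)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $S$ belong to the super-channel pattern of Example~\ref{egcomb}. It contains $B_h(H_1\otimes H_2\otimes H_3)\otimes L_{\{4\}}$. We use two observations.

First, suppose that $N$ is a unital linear map on $B(H_1\otimes H_2)$, and that $N\otimes\id$ agrees on $S$ with $\rho=\Ad_U$ or $\rho=\Ad_U\circ t$, where $U$ is unitary. Then $\rho$ fixes $\one_{12}\otimes b\otimes z$ for all $b\in B_h(H_3)$ and $z\in L_{\{4\}}$. In particular it fixes the noncommutative algebra $B(H_4)$ pointwise, so it cannot reverse products. Hence $\rho=\Ad_U$, and $\rho$ fixes the algebra generated by these elements, which is $B(H_3\otimes H_4)$. Thus $U=U_{12}\otimes\one$. Evaluating on $B\otimes\one_3\otimes z$ gives $N=\Ad_{U_{12}}$.

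Second, the matrix of $\Ad_K$ in the basis of matrix units is $K\otimes\bar K$, and its transpose is the matrix of $\Ad_{K^t}$. The matrix $VV^t$ is symmetric. So $N_\cF=\Ad_K$ forces $K^t=cK$ for a scalar $c$, and transposing again gives $c=\pm1$. This observation is due to Han and Kye~\cite{HK2}.

(a) The implications (a3)$\Rightarrow$(a2)$\Rightarrow$(a1) follow from Eq.~(\ref{XF}) and Theorem~\ref{kG}. Assume (a1). By Theorem~\ref{t1}, $N_\cF\otimes\id$ agrees on $S$ with $\Ad_{K'}$ or $\Ad_{K'}\circ t$ for an invertible $K'$. Put $A=N_\cF(\one)$. Then $A\otimes\one=K'K'^\dagger$, so $A$ is positive definite and $(A^{-1/2}\otimes\one)K'$ is unitary. The first observation, applied to $\Ad_{A^{-1/2}}\circ N_\cF$, gives $N_\cF=\Ad_K$ with $K=A^{1/2}U_{12}$. The second observation then gives (a3).

(b) By Eq.~(\ref{XF}), condition (b1) says that the invertible map $N_\cF\otimes\id$ sends $\bD$ onto itself. This is clear under (b2). Conversely, under (b1), Corollary~\ref{ccomb} shows that this map agrees on $S$ with conjugation by a product unitary, possibly composed with $t$. The two observations give $N_\cF=\Ad_{U_1\otimes U_2}$ and $U_1^t\otimes U_2^t=\pm U_1\otimes U_2$. Each $U_j^t$ is therefore a multiple of $U_j$, and (b2) follows.

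It remains to compare (b2) with (b3). Two invertible matrices satisfy $VV^t=V'V'^t$ exactly when $V^{-1}V'$ is complex orthogonal. Also, the map $N$ of a tensor product of bases is the tensor product of their maps. The matrix units give $N=\id$. The basis $\{q_\mu\}$ gives $N=\Ad_{i\sigma_y}$, because
\[
\sum_\mu q_\mu\otimes q_\mu=(|01\rangle-|10\rangle)(\langle01|-\langle10|)=\sum_{k,l}\Ad_{i\sigma_y}(e_{kl})\otimes e_{kl}.
\]
Conjugating a basis by $R$ replaces $N$ by $\Ad_R\circ N\circ\Ad_{R^t}$. So the standard bases give exactly the maps $\Ad_U$ with $U=RR^t$ or $U=R(\one\otimes i\sigma_y)R^t$. By the normal forms of Takagi and Youla~\cite{Youla}, these are precisely the symmetric and the antisymmetric unitaries. This proves that (b2) and (b3) are equivalent.
\end{proof}

Part (a) contains Theorem~\ref{kSS}. It obtains the same conclusion from normalized super-maps alone, for a single choice of $H_3,H_4$. Example~\ref{egCZ} shows that the condition in part (b) is strictly stronger. For qubits, the basis $\{q_\mu\otimes q_\nu\}$ satisfies (b3), although the Pauli basis, from which it differs only by scalar factors, violates (a2)~\cite{SSSS}.

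\section{Conclusion}\label{s4}

The Choi-type representation of a super-channel depends on a basis, but the duality it expresses is rigid. The Choi matrix is the unique smallest affine positivity test for super-channels, up to congruence and transposition. Every affine identification of super-channels with semicausal channels differs from the canonical one by four local unitaries and possibly a global transposition. Corresponding statements hold for every higher-order type, and they determine all symmetries of the sets of channels, combs and process matrices. They also give the complete list of bases in which the duality holds.

We have not classified positivity tests larger than the Choi matrix. For the full positive cone, that problem is studied in Ref.~\cite{BDN}. Our arguments also do not cover infinite-dimensional systems, or sets such as the unital channels, which are not given by a pattern.

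\end{document}
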